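# Neutrino Mass Ordering without a Choice of Mass Prior: 2026 Status and Guaranteed Evidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayesian preference for the normal neutrino mass ordering has so far been computed one prior at a time, with results that differ by factors of 20–30. We derive lower bounds that hold for entire classes of priors. Firstly, for a Gaussian cosmological likelihood, we find the exact infimum of the Bayes factor over all priors on the lightest mass. The same floor applies to the usual priors on the total mass and on the three individual masses. Secondly, we obtain a bound for decreasing priors that only requires a log-concave likelihood. Null searches in beta and neutrinoless double beta decay cannot lower either bound, whatever the Majorana phases and nuclear matrix elements. We then insert published oscillation and DESI results, taking the oscillation Bayes factor to be $e^{\Delta\chi^2/2}$. Within $\Lambda$CDM this gives $\ln B>8.9$ ($3.8\sigma$) for the *least favorable* prior, against $\ln B=7.7$ ($3.5\sigma$) for a single prior in 2018. Finally, we bound the p-value of the inverted ordering by $2.3\times10^{-5}$ ($4.2\sigma$). This bound holds for every lightest mass, averages over the oscillation parameters, and assumes no asymptotic distribution for the oscillation test statistic.

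## I. INTRODUCTION

Flavor oscillations have fixed two neutrino mass splittings at the percent level. They leave open the absolute mass scale and the choice between the normal ordering (NO) and the inverted ordering (IO). Decay experiments and cosmology are sensitive to both unknowns, so a global statement on the ordering must deal with the mass scale.

In 2018, the authors of Ref. [1] combined these three probes with a logarithmic prior on the lightest mass. They found a Bayes factor $\ln B=7.7\pm0.3$ in favor of NO, or $3.5\sigma$. The preference later fell to $2.7\sigma$ [2], and it has now risen again. With the JUNO results [3], global oscillation fits give $\Delta\chi^2\equiv\chi^2_{\rm IO}-\chi^2_{\rm NO}=14.1$ [4] and $14.2$ [5], or a nominal significance of up to $3.9\sigma$ [6]. Meanwhile, the DESI limits on the total mass have dropped well below the IO minimum [7, 8].

How to combine these data is still disputed. The comparison was written as an integral over the lightest mass in Ref. [9]. Much larger odds were found with a log-normal prior on the three masses [10], and Ref. [11] traced them to that prior. A reference prior was proposed in Ref. [12], while Ref. [2] found a factor of 33 between different parameterizations. The closest work to ours is Ref. [13], which compares four priors using DESI data and earlier oscillation results, and obtains $\ln B$ between 6.2 and 9.3. Extended cosmologies are studied in Ref. [14]. A finite list of priors, however, cannot tell how low the Bayes factor may go.

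Here we answer that question analytically. Extremizing a Bayes factor over priors is a classical idea [15], and likelihood ratios have been used to quote prior-independent neutrino mass limits [16]. To our knowledge, the bounds on the ordering in Equations (14), (15) and (16) are new. We perform no new fit or simulation: all numbers follow from these formulas and from published summaries of the data.

Sections II, III and IV derive what we need from oscillations, decay experiments and cosmology. Section V combines them. Section VI discusses future data, and section VII contains our conclusions.

## II. NEUTRINO OSCILLATIONS

Let $m$ be the lightest mass, $\delta=\Delta m^2_{21}$, and $\Delta$ the largest squared mass difference. The heaviest mass, and the intermediate mass in NO and in IO, are

$$m_H=\sqrt{m^2+\Delta},\qquad m_N=\sqrt{m^2+\delta},\qquad m_I=\sqrt{m^2+\Delta-\delta}.$$

The total mass in the ordering $O=N,I$ is $\Sigma_O(m)=m+m_O+m_H$, with minimum $s_O=\Sigma_O(0)$.

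Reference [4] gives $\delta=74.2~{\rm meV}^2$ and $\Delta=2506~(2514)~{\rm meV}^2$ for NO (IO). We use $\Delta=2510~{\rm meV}^2$ for both, so that $s_N=58.71$ meV and $s_I=99.45$ meV. The two spectra are related by an identity and an inequality, which we now derive.

### A. The difference of the squared total masses

From the definitions,

$$m_N^2+m_I^2=m^2+m_H^2,\qquad (m_Nm_I)^2-(m\,m_H)^2=\delta(\Delta-\delta).\tag{1}$$

We introduce the gap $g=\Sigma_I-\Sigma_N$ and the combination $\epsilon=m_N+m_I-m-m_H$. Using $m_I^2-m_N^2=\Delta-2\delta$ and Equation (1),

$$g=\frac{\Delta-2\delta}{m_N+m_I},\qquad \epsilon=\frac{2\delta(\Delta-\delta)}{(m_Nm_I+m\,m_H)(m_N+m_I+m+m_H)}.\tag{2}$$

Both are positive and decrease to zero as $m$ grows, starting from $g_0=40.74$ meV and $\epsilon_0=7.87$ meV. Since $\Sigma_I+\Sigma_N=3(m_N+m_I)-2\epsilon$, we obtain

$$\Sigma_I^2-\Sigma_N^2=3(\Delta-2\delta)-2g\epsilon.\tag{3}$$

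The gap closes for degenerate neutrinos, but the difference of the squares does not. It grows from $6444$ to $7085~{\rm meV}^2$.

### B. How fast the gap can close

Whenever $\sqrt{\delta/\Delta}\ge0.17$ (our values give 0.172), one has for all $m$

$$\Sigma_N(m)-s_N\le1.35\,[\Sigma_I(m)-s_I].\tag{4}$$

To see this, set $u=m/(m_N+\sqrt\delta)$ and $v=m/(m_H+\sqrt\Delta)$, which lie in $[0,1)$. Then $m_N-\sqrt\delta=mu$, $m_H-\sqrt\Delta=mv$ and $m_I-\sqrt{\Delta-\delta}\ge mv$. Hence $\Sigma_N-s_N=m(1+u+v)$ and $\Sigma_I-s_I\ge m(1+2v)$, and it suffices to show that $u\le0.35+1.7v$.

The increasing function $F(x)=x/(1-x^2)$ satisfies $F(u)=m/(2\sqrt\delta)$ and $F(v)=m/(2\sqrt\Delta)$, so $F(v)\ge0.17F(u)$. If we had $u>0.35+1.7v$, it would follow that $F\big((u-0.35)/1.7\big)>0.17F(u)$. After clearing denominators, this reads

$$0.9u^3-0.28u^2-0.72325u+0.35<0.$$

The left-hand side equals $(u-0.63)^2(0.9u+0.854)+0.0110474-0.00442u$, which is positive on $[0,1]$. This contradiction proves Equation (4).

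## III. MASS ORDERING AND DECAY EXPERIMENTS

Let $a_k=|U_{ek}|^2=(0.6812,\,0.2966,\,0.0222)$ [4]. We write $m_k^2=m^2+x_k$, with $x=(0,\delta,\Delta)$ in NO and $x=(\Delta-\delta,\Delta,0)$ in IO. Beta decay measures

$$m_\beta^2=m^2+\sum_ka_kx_k,$$

where the sum is $77.7~{\rm meV}^2$ in NO and $2404~{\rm meV}^2$ in IO.

Neutrinoless double beta decay measures $m_{\beta\beta}=|\sum_ka_ke^{i\alpha_k}m_k|$. Because of cancellations, this quantity need not increase with $m$. With $z=\sum_ka_ke^{i\alpha_k}$, however,

$$m_{\beta\beta}^2-|z|^2m^2=\sum_{j,k}a_ja_k\cos(\alpha_j-\alpha_k)\,(m_jm_k-m^2),$$

and $0\le m_jm_k-m^2\le(x_j+x_k)/2$. Bounding the off-diagonal cosines by $\pm1$ and using $\sum_k a_k=1$ gives

$$\sum_ka_k(2a_k-1)x_k\ \le\ m_{\beta\beta}^2-|z|^2m^2\ \le\ \sum_ka_kx_k.\tag{5}$$

The upper limit in NO is below $X\equiv78~{\rm meV}^2$, while the lower limit in IO is $298~{\rm meV}^2$. For every choice of phases, the non-decreasing function $|z|^2m^2+X$ therefore separates the two orderings.

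Let $\Lambda(m_\beta^2,m_{\beta\beta}^2;\eta)$ be the decay likelihood, where $\eta$ collects the phases, nuclear matrix elements and other nuisance parameters. We say that the searches are *null* if $\Lambda$ is non-increasing in its first two arguments. This describes a single-peaked likelihood whose best-fit signal is zero or negative. For null searches we have shown that

$$\Lambda_N(m,\eta)\ \ge\ \Lambda_*(m,\eta)\equiv\Lambda(m^2+X,\,|z|^2m^2+X;\eta)\ \ge\ \Lambda_I(m,\eta),\tag{6}$$

and $\Lambda_*$ is non-increasing in $m$. For Dirac neutrinos one drops the second argument.

## IV. RESULTS FROM COSMOLOGY

### A. The likelihood of the total mass

Present surveys do not resolve the individual masses [1]. We thus describe them by a positive likelihood $L(\Sigma)$, marginalized over the cosmological parameters, and define

$$r(m)=\frac{L(\Sigma_N(m))}{L(\Sigma_I(m))},\qquad r_0=r(0).$$

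Each of our Bayesian bounds uses one of two conditions:

- **(G)** $\ln L+\Sigma^2/2\sigma^2$ is concave for $\Sigma\ge s_N$. In words, $\ln L$ curves at least as much as for a Gaussian of width $\sigma$.
- **(C)** $\ln L$ is concave for $\Sigma\ge0$ and non-increasing for $\Sigma\ge s_N$. This allows exponential tails.

For a Gaussian with center $\mu$ and width $\sigma$,

$$\ln r_0=\frac{g_0(s_N+s_I-2\mu)}{2\sigma^2}.\tag{7}$$

In $\Lambda$CDM, the DESI DR2 baryon acoustic oscillations and the cosmic microwave background (CMB) give $\Sigma<64.2$ meV at 95% [7]. Reference [13] finds that both the marginal and the profile likelihood are described by $(\mu,\sigma)=(-36,43)$ meV. For evolving dark energy ($w_0w_a$CDM) it quotes $(32,51)$ meV. The $w_0w_a$CDM profile likelihood including DESY5 supernovae has $(-7,68)$ meV [17].

### B. Bounds at a fixed lightest mass

We will use repeatedly that the slope of a chord of a concave function cannot increase when either endpoint moves to the right.

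Under condition (G), for all $m$,

$$r(m)\ge\min\{r_0,r_\infty\},\qquad \ln r_\infty\equiv\frac{3(\Delta-2\delta)}{2\sigma^2}.\tag{8}$$

Indeed, define $\mu$ by Equation (7). Then $\psi=\ln L+(\Sigma-\mu)^2/2\sigma^2$ is concave and $\psi(s_N)=\psi(s_I)$. The chord property gives $\psi(\Sigma_N)\ge\psi(\Sigma_I)$, and Equation (3) leads to

$$\ln r(m)\ \ge\ \frac{\Sigma_I^2-\Sigma_N^2-2\mu g}{2\sigma^2}=\ln r_\infty-\frac{g\,(\epsilon+\mu)}{\sigma^2}.\tag{9}$$

Equality holds at $m=0$, and for all $m$ if $L$ is Gaussian. If $\epsilon+\mu\le0$, the right-hand side is at least $\ln r_\infty$. Otherwise $g(\epsilon+\mu)\le g_0(\epsilon_0+\mu)$ by Equation (2), and it is at least $\ln r_0$. This proves Equation (8).

Under condition (C) one has $r_0\ge1$, and the chord property gives directly

$$\frac{L(x)}{L(y)}\ge r_0^{(y-x)/g_0}\qquad\text{for } x\ge s_N,\ y\ge s_I,\ y\ge x.\tag{10}$$

### C. A bound from the 95% limit alone

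Condition (C) also allows us to bound $r_0$ without a fit to $L$. Let $\Sigma_{95}\in[s_N,s_I)$ be the 95% limit for a flat prior on $\Sigma\ge0$. Define $\lambda$ by $L(\Sigma_{95})/L(s_I)=e^{\lambda(s_I-\Sigma_{95})}$.

By concavity, $L$ lies above $L(\Sigma_{95})e^{-\lambda(\Sigma-\Sigma_{95})}$ on $[\Sigma_{95},s_I]$ and below it on $[0,\Sigma_{95}]$. Therefore

$$\frac1{19}\ \ge\ \frac{\int_{\Sigma_{95}}^{s_I}L\,d\Sigma}{\int_0^{\Sigma_{95}}L\,d\Sigma}\ \ge\ H(\lambda)\equiv\frac{\int_0^{s_I-\Sigma_{95}}e^{-\lambda t}dt}{\int_0^{\Sigma_{95}}e^{\lambda t}dt}.\tag{11}$$

The function $H$ is strictly decreasing. For the 2026 DESI limit $\Sigma_{95}=59.2$ meV [8], one finds $H(0.048~{\rm meV}^{-1})=0.8552/16.14>1/19$, so $\lambda>0.048~{\rm meV}^{-1}$. Since $L(s_N)\ge L(\Sigma_{95})$, we conclude that $\ln r_0>1.93$.

## V. GLOBAL 2026 ANALYSIS

### A. Bayesian model comparison

As in Refs. [9, 13], we hold the precisely measured oscillation parameters fixed inside the non-oscillation likelihoods. A 1% shift of $\Delta$ in one ordering would change $\ln r_0$ or $\ln r_\infty$ by about 0.04 or less. The Bayes factor then factorizes:

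$$B=B_{\rm osc}\,R,\qquad R=\frac{\int\nu(d\eta)\int\pi_N(dm)\,L(\Sigma_N)\,\Lambda_N}{\int\nu(d\eta)\int\pi_I(dm)\,L(\Sigma_I)\,\Lambda_I}.\tag{12}$$

Here $B_{\rm osc}$ is the oscillation Bayes factor for flat priors on the splittings. The prior $\nu$ is arbitrary, but it is independent of $m$ and common to both orderings. The measure $\pi_O$ is the prior weight of $m$ at the measured splittings. For a density $p$ on the ordered masses, the change of variables to $(m,\delta,\Delta)$ gives

$$\pi_O(dm)=\frac{p(m,m_O,m_H)}{4\,m_O\,m_H}\,dm.\tag{13}$$

Following Ref. [1], we convert the IO probability $1/(1+B)$ to $N\sigma$ by equating it to ${\rm erfc}(N/\sqrt2)$. We convert p-values in the same way.

### B. Parameterizations and priors

Some restriction on the priors is unavoidable, since one could otherwise place NO at $m=1$ eV and IO at $m=0$. We call a prior *admissible* if $\pi_N\ge\pi_I$ as measures. If only $\pi_N\ge\kappa\,\pi_I$ holds, for instance because the orderings are normalized separately, our lower bounds are multiplied by $\kappa$. The following priors are admissible.

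**a)** *Any prior on the lightest mass shared by the two orderings*, as in Refs. [1, 9]. Here $\pi_N=\pi_I$.

**b)** *A common non-increasing density $f$ for the total mass.* Here $\pi_O=f(\Sigma_O)\Sigma_O'\,dm$ with $\Sigma_O'=1+m/m_O+m/m_H$, and both factors are at least as large in NO. The reference prior $p\propto m\,m_O+m\,m_H+m_Om_H$ [12, 13] corresponds to constant $f$.

**c)** *Any density $p$ that is non-increasing in the intermediate mass*, by Equation (13). This includes independent linear or logarithmic priors on the three masses.

**d)** *The hierarchical log-normal prior* of Ref. [10], as specified in Ref. [2]. The logarithms of the masses are independent Gaussian variables with a common mean $\ell$ and a common width. The mean has a flat hyperprior $h(\ell)$ on $0.5~{\rm meV}<e^\ell<300$ meV.

To verify case d), fix the width and let $\phi$ be the corresponding centered Gaussian. The density of $\pi_O$ is proportional to

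$$\frac1{m\,m_O^2m_H^2}\int V(\ell)\,\phi(\ln m_O-\ell)\,d\ell,\qquad V(\ell)=h(\ell)\,\phi(\ln m-\ell)\,\phi(\ln m_H-\ell).$$

Put $e^{\ell_0}=\sqrt{m_Nm_I}\ge20.6$ meV. The function $h$ is symmetric and unimodal about $e^\ell=12.2$ meV. The product of the two Gaussians in $V$ is symmetric and unimodal about $e^\ell=\sqrt{m\,m_H}$, which is below $e^{\ell_0}$ by Equation (1). Thus $V(\ell_0-y)\ge V(\ell_0+y)$ for $y>0$.

The difference $\phi(\ln m_N-\ell)-\phi(\ln m_I-\ell)$ is odd about $\ell_0$ and positive below it. The integral is therefore at least as large in NO, and so is the prefactor. Averaging over the width preserves the inequality.

### C. Lower bounds on the Bayes factor

Our first result places no condition on the shape of the prior. *Under condition (G), for null decay searches and every admissible prior,*

$$\boxed{\ \ln B\ \ge\ \ln B_{\rm osc}+\min\left\{\ln r_0,\ \frac{3(\Delta-2\delta)}{2\sigma^2}\right\}.\ }\tag{14}$$

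This follows by inserting $\pi_N\ge\pi_I$ and Equations (6) and (8) in the numerator of Equation (12).

The bound cannot be improved. For a Gaussian $L$ without decay data, a shared prior concentrated at $m$ gives $R=r(m)$. By Equation (9), this equals $r_0$ at $m=0$ and tends to $r_\infty$ at large $m$.

The worst case switches at $\mu=-\epsilon_0$. Above this value, the prior least favorable to NO is a massless lightest neutrino. Below it, the floor depends only on $\sigma$, so it gains nothing from a further pull towards negative masses.

In the same Gaussian setting with $\mu\le0$, Equation (9) also gives $\ln r\le\ln r_\infty+g_0|\mu|/\sigma^2$. For $(\mu,\sigma)=(-36,43)$ meV, *every* prior of type a) therefore has $1.91\le\ln R\le2.71$.

Condition (G) extends to large masses, where the Gaussian form is an extrapolation. Our second result trades it for a mild condition on the prior. We call an admissible prior *decreasing above $m_0$* if $\pi_I$, expressed in the variable $t=\Sigma_I(m)-s_I$, has a non-increasing density for $t>t_0\equiv\Sigma_I(m_0)-s_I$. Below $m_0$ it is arbitrary. Since $\Sigma_I'$ increases, a non-increasing density in $m$ is sufficient. This covers case b), and the linear and logarithmic priors in cases a) and c) with lower cutoff at most $m_0$.

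*Under condition (C), for null decay searches and every prior decreasing above $m_0$, with $\gamma\equiv g_0-0.35\,t_0\ge0$,*

$$\boxed{\ \ln B\ \ge\ \ln B_{\rm osc}+\frac{\gamma}{g_0}\ln r_0-\ln1.35.\ }\tag{15}$$

To prove it, fix $\eta$ and set $q=r_0^{\gamma/g_0}$. Let $W(dt)=\Lambda_*\,\pi_I(dm)$. By Equations (4) and (6), the inner integral of Equation (12) is at least $\int L(s_N+1.35t)\,W(dt)$ in NO. It is at most $\int L(s_I+t)\,W(dt)$ in IO.

For $t\le t_0$, the two arguments of $L$ differ by at least $\gamma$. The ratio of the integrands is then at least $q$, by Equation (10).

For $t>t_0$, the measure $W$ has a non-increasing density $w$, because $\Lambda_*$ is non-increasing. Substitute $t'=t_0+1.35(t-t_0)$. Then $t'\ge t$, so $w(t)\ge w(t')$ and

$$\int_{t_0}^\infty\! w(t)L(s_N+1.35t)\,dt\ \ge\ \frac1{1.35}\int_{t_0}^\infty\! w(t')L(s_N+0.35t_0+t')\,dt'\ \ge\ \frac q{1.35}\int_{t_0}^\infty\! w(t')L(s_I+t')\,dt'.$$

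The last step is again Equation (10). Adding the two ranges and integrating over $\eta$ gives $R\ge q/1.35$, as claimed.

### D. The probability of a false rejection

The mass prior can also be removed by asking how often IO would produce data as favorable to NO as those observed. We model the fitted cosmological center $\mu$ as a Gaussian variable of known width $\sigma$, independent of the oscillation data. This is the model behind the Feldman–Cousins limits of Refs. [7, 17]. We allow its mean to lie below the true total mass by a bias $b$.

Our test statistic is $K=B_{\rm osc}\,r_0$, with $r_0$ from Equation (7). Let $Q$ be the upper tail of the standard normal density $\varphi$, and let $d=g_0/\sigma$. Probabilities for the oscillation data are averaged over the IO prior on the oscillation parameters.

*If IO is true, then for every lightest mass and every $k>0$,*

$$\boxed{\ P(K\ge k)\ \le\ \frac{c(d)}{k}\,e^{g_0b/\sigma^2},\qquad c(d)=\max_y\ e^{dy-d^2/2}\,Q(y).\ }\tag{16}$$

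The bound $1/k$ for likelihood ratios is standard [18], and related ways of sharpening it appear in Ref. [19]. Equation (16) gains the factor $c(d)$ from the cosmological measurement and holds uniformly in $m$.

For the proof, write $\mu=\Sigma_I(m)-b-\sigma\xi$ with $\xi$ standard normal. Since $\Sigma_I(m)\ge s_I$, Equation (7) gives

$$r_0\le e^{g_0b/\sigma^2}\,Y,\qquad Y=e^{d\xi-d^2/2}.$$

Any threshold $\tau>0$ can be written as $e^{dy-d^2/2}$, so $P(Y\ge\tau)=Q(y)\le c(d)/\tau$. At fixed oscillation data we choose $\tau=k\,e^{-g_0b/\sigma^2}/B_{\rm osc}$ and obtain

$$P(K\ge k\mid{\rm osc})\le\frac{c(d)}{k}\,e^{g_0b/\sigma^2}B_{\rm osc}.$$

Finally, $B_{\rm osc}$ is the ratio of the normalized NO and IO predictive distributions of the oscillation data. Its mean under IO is therefore at most one, which proves Equation (16).

No other property of $B_{\rm osc}$ was used. The periodicity of the CP phase, the octant degeneracy and the multiple JUNO minima therefore do not affect the bound.

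The constant is optimal at this level of generality. Let $y_*$ be the maximizer and $\tau_*=e^{dy_*-d^2/2}\le k$. For $m=b=0$, equality holds if $B_{\rm osc}$ equals $k/\tau_*$ with probability $\tau_*/k$ and vanishes otherwise. Since $\ln Q$ is concave, $y_*$ solves $\varphi(y_*)/Q(y_*)=d$, and $c(d)=\varphi(y_*-d)/d$.

### E. Constraints on the mass orderings

The fit of Ref. [4] is frequentist. As in Refs. [2, 13], we set $\ln B_{\rm osc}=\Delta\chi^2/2=7.05$. This input is an approximation and is not covered by the derivations above, since it neglects the ratio of the allowed parameter volumes. It appears to be conservative: the product of the $1\sigma$ ($2\sigma$) interval lengths in Ref. [4] is 1.2 (1.8) times larger in NO than in IO.

Table I lists the resulting bounds.

| Cosmological input | Mass priors | Equation | $\ln R\ge$ | $\ln B\ge$ | Significance |
|---|---|---|---|---|---|
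| $\Lambda$CDM, $(-36,43)$ meV | all admissible | (14) | 1.91 | 8.96 | $3.8\sigma$ |
| $\Lambda$CDM, $\ln r_0=2.536$, log-concave | decreasing | (15) | 2.21 | 9.26 | $3.9\sigma$ |
| $\Lambda$CDM, $\Sigma_{95}=59.2$ meV, log-concave | decreasing | (11), (15) | 1.61 | 8.66 | $3.7\sigma$ |
| $w_0w_a$CDM, $(32,51)$ meV | all admissible | (14) | 0.73 | 7.78 | $3.5\sigma$ |

*TABLE I. Lower bounds on the evidence for NO. Pairs denote $(\mu,\sigma)$. The second row takes only $r_0$ from the Gaussian fit. Decreasing priors have $m_0=1$ meV, i.e. $t_0=1.02$ meV. The second decimal is given only to allow the arithmetic to be checked.*

Within $\Lambda$CDM, the least favorable admissible prior still gives odds of about $7800:1$. Reference [1] found about $2200:1$ for one prior, including a local measurement of the Hubble constant. That level is now reached for all admissible priors even with evolving dark energy.

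As a check, the DESI collaboration reports a cosmological Bayes factor of 10 when sampling the lightest mass [7]. Equation (15) with $m_0=0$ gives $R\ge9.3$, so the bound loses less than 10% in that case.

Our floor also exceeds the conservative value of Ref. [13], $B\simeq500$. That numerical gain comes from the newer oscillation data. With the same oscillation input, any particular admissible prior gives at least our floor, and logarithmic priors on the three masses give much more. What Equation (14) adds is the guarantee that no admissible prior gives less.

We now turn to Equation (16). In $\Lambda$CDM the observed statistic is $\ln K=7.05+2.536=9.586$. With $d=0.947$ we find $y_*=0.226$ and $c=0.325$. For $b=0$,

$$p_{\rm IO}\le2.3\times10^{-5}\qquad(4.2\sigma).\tag{17}$$

In the one-sided convention this is $4.1\sigma$. It exceeds the nominal $3.8$–$3.9\sigma$ of the latest oscillation fits [4, 6]. With equally weak assumptions, oscillations alone would only guarantee $p_{\rm IO}\le1/B_{\rm osc}=8.7\times10^{-4}$.

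One may add the usual Gaussian approximation [20], in which $\ln B_{\rm osc}$ has variance $s^2$ and mean $-s^2/2$ under IO. With $D^2=s^2+d^2$, one then has for any $s$

$$p_{\rm IO}\le Q\left(\frac{\ln K}{D}+\frac D2\right)\le Q\big(\sqrt{2\ln K}\big)=Q(4.38)\simeq6\times10^{-6}.$$

These results depend on the cosmological model and on the reliability of the data. The fitted $\Lambda$CDM center lies $2.2\sigma$ below even the NO minimum. If this whole offset is a bias, $b=95$ meV, Equation (16) gives $p_{\rm IO}\lesssim1.8\times10^{-4}$ ($3.7\sigma$). The $w_0w_a$CDM profile of Ref. [17] has $\ln r_0=0.76$ and $c=0.43$, which gives the same value.

The oscillation input matters more. Reference [5] finds that $\Delta\chi^2$ drops from 14.2 to 5.0 when the atmospheric tables of the collaborations are replaced by its own IceCube analysis. In that case our $\Lambda$CDM bounds become $\ln B\ge4.4$ and $p_{\rm IO}\le2.2\times10^{-3}$.

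## VI. FUTURE PROSPECTS

Our bounds turn future data into thresholds that need no further discussion of mass priors. A Bayesian $5\sigma$ preference requires $\ln B=14.37$ [1], which corresponds to $\Delta\chi^2\simeq28.7$ from oscillations alone. With the present $\Lambda$CDM likelihood, $\Delta\chi^2=25$ is enough for every admissible prior. A $5\sigma$ rejection through Equation (16) is reached at $\Delta\chi^2=21.5$.

A more precise survey will not necessarily raise the floor by much. If its likelihood is centered on the NO minimum, Equation (14) gives exactly $\inf\ln R=g_0^2/2\sigma^2$. This equals 2.1 for $\sigma=20$ meV, close to today's value, and it reaches 8.3 for $\sigma=10$ meV.

## VII. SUMMARY

We have replaced the comparison of individual mass priors by bounds over whole classes of them. The difference between the squared total masses of the two orderings is almost constant, and this fixes the exact worst-case Bayes factor for a Gaussian cosmological likelihood. For decreasing priors, log-concavity alone gives a comparable bound. Null decay searches preserve both results.

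With current published inputs and the usual conversion of $\Delta\chi^2$ into a Bayes factor, $\Lambda$CDM gives $\ln B>8.9$ for every admissible prior. The inverted ordering is rejected at $4.2\sigma$ or more for every value of the lightest mass. This falls short of a $5\sigma$ determination. Whether the evidence is *strong* on the scale of Ref. [1] ($\ln B>5$) now depends on the atmospheric data, and no longer on which admissible mass prior is chosen.

## References

[1] P. F. de Salas, S. Gariazzo, O. Mena, C. A. Ternes and M. Tórtola, Front. Astron. Space Sci. **5**, 36 (2018), arXiv:1806.11051.

[2] S. Gariazzo *et al.*, arXiv:2205.02195.

[3] JUNO Collaboration, arXiv:2609.37895.

[4] M. Beccaria, D. V. Forero, P. Martínez-Miravé, C. A. Ternes, M. Tórtola and J. W. F. Valle, arXiv:2612.18488.

[5] I. Esteban *et al.* (NuFit 7.0), arXiv:2612.27390.

[6] F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662.

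[7] W. Elbers *et al.* (DESI), arXiv:2503.14744; DESI Collaboration, arXiv:2503.14738.

[8] DESI Collaboration, arXiv:2607.27410.

[9] S. Hannestad and T. Schwetz, arXiv:1606.04691.

[10] F. Simpson, R. Jimenez, C. Peña-Garay and L. Verde, arXiv:1703.03425.

[11] T. Schwetz *et al.*, arXiv:1703.04585; S. Gariazzo *et al.*, arXiv:1801.04946.

[12] A. F. Heavens and E. Sellentin, arXiv:1802.09450.

[13] R. Jimenez, C. Peña Garay, F. Simpson and L. Verde, arXiv:2606.18987.

[14] W. Giarè, D. H. Lee and E. Di Valentino, arXiv:2607.01226.

[15] W. Edwards, H. Lindman and L. J. Savage, Psychol. Rev. **70**, 193 (1963); J. O. Berger and T. Sellke, J. Am. Stat. Assoc. **82**, 112 (1987).

[16] S. Gariazzo, arXiv:1910.06646.

[17] C. Garcia-Quintero *et al.*, arXiv:2504.18464.

[18] R. Royall, J. Am. Stat. Assoc. **95**, 760 (2000); V. Vovk and R. Wang, Ann. Statist. **49**, 1736 (2021).

[19] A. Ramdas and T. Manole, arXiv:2304.02611; C. Blier-Wong and R. Wang, arXiv:2408.11307.

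[20] X. Qian *et al.*, arXiv:1210.3651; M. Blennow, P. Coloma, P. Huber and T. Schwetz, arXiv:1311.1822.
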